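\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
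\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Nm}{Nm}

\title{Selmer groups and non-archimedean GUE corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a Galois module with coefficients modulo $p^m$, $p$ odd. Choose a squarefree integer $n\le X$ at random from a Chebotarev family, and change the local conditions defining the Selmer group at the prime factors of $n$, one at a time. Under standard hypotheses on the module, we prove that the resulting sequence of Selmer groups is asymptotically the corners process of a Haar random $p$-adic matrix. The matrix is alternating, Hermitian, symmetric or unrestricted according to the duality type of the module, and the limit does not depend on which new local conditions are chosen. In particular, the Hall-Littlewood processes of Shen and Van Peski, including the one with negative parameter, occur unconditionally in arithmetic.
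\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface.}
The classical GUE corners process appears in models, such as random tilings, whose definitions involve no matrix. Shen and Van Peski \cite{SVP} introduced its non-archimedean counterpart, the joint law of the singular numbers of all corners of a Haar Hermitian or alternating $p$-adic matrix, and expressed it through Hall-Littlewood polynomials. The interest of such matrices comes from arithmetic. One level of the alternating process is the conjectural model of Bhargava-Kane-Lenstra-Poonen-Rains \cite{BKLPR} for Selmer groups of elliptic curves, just as unrestricted matrices give the Cohen-Lenstra model for class groups \cite{FW}. This raises the question of whether the whole process occurs in arithmetic, and whether its occurrence can be proved.

We show that it occurs for a very general Galois module. Adding a row and a column corresponds to changing the local condition at one prime, which is the basic operation in the theory of Kolyvagin systems of Mazur-Rubin \cite{MR}.

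The closest earlier work is that of Klagsbrun-Mazur-Rubin \cite{KMR}, building on Swinnerton-Dyer \cite{SD}; see also Keliher-Park \cite{KP}. The idea that successive changes of local conditions drive a Markov chain is theirs. They treat the dimension of the mod $p$ Selmer group of a two-dimensional symplectic module, and count integers by a ``fan structure'' adapted to the Chebotarev theorem. For families of twists ordered by size, Smith \cite{Smith} determined distributions of $\ell^\infty$-Selmer groups under twists of degree $\ell$. The Hermitian law modulo a prime appears for twist families in work of Shu \cite{Shu} and Bartel-Frengley-Morgan \cite{BFM}. Here we obtain the joint law of the whole sequence of groups, modulo any power of $p$, for modules of any rank and all four duality types, with integers ordered by size.

\subsection{Random matrix set-up.}
Fix an odd prime $p$ and $m\ge1$. Let $\fo_0$ be the ring of integers of an unramified extension of $\Q_p$ with residue field $\F_q$. We consider a ring $\fo$ with involution $*$ and a sign $\eps$ of one of four kinds.
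\begin{enumerate}
\item (Alternating case) $\fo=\fo_0$, the involution is trivial, and $\eps=-1$.
\item (Hermitian case) $\fo$ is the unramified quadratic extension of $\fo_0$, the involution is conjugation, and $\eps=1$.
\item (Symmetric case) $\fo=\fo_0$, the involution is trivial, and $\eps=1$.
\item (Unrestricted case) $\fo=\fo_0\times\fo_0$, the involution swaps the factors, and $\eps=1$.
\end{enumerate}
Put $R=\fo/p^m$ and $\cX_N=\{A\in\Mat_N(R):A^*=\eps A\}$, where $A^*$ is the conjugate transpose. In the last case $\cX_N\cong\Mat_N(\fo_0/p^m)$. Let $H$ be the infinite random matrix whose top-left corner $H_N$ is uniform on $\cX_N$ for every $N$. We call the sequence of $R$-modules $\ker H_N\subset R^N$, up to isomorphism, the \emph{corners process}. In the first two cases its law is obtained from \cite[Theorem 1.1]{SVP} by replacing each singular number $\la_i$ with $\min(\la_i,m)$.

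\subsection{Selmer groups and corners processes.}
Let $T$ be a free $R$-module of rank $d\ge1$ with a continuous $R$-linear action of $G_\Q$. Suppose it carries a perfect equivariant pairing $e:T\times T\to R\otimes\mu_{p^m}$, linear in the first variable, with $e(y,x)=\eps\, e(x,y)^*$. A module $T_1$ with no self-duality is covered by the unrestricted case, on taking for $T$ the sum of $T_1$ and its Cartier dual. Local duality gives perfect $R$-valued pairings on the groups $H^1(\Q_\ell,T)$, satisfying
\begin{equation}\label{eq:sign}
\langle y,x\rangle=-\eps\langle x,y\rangle^*.
\end{equation}
Reducing $e$ modulo $p$ and using $p^{m-1}:T/p\cong T[p]$ gives a \emph{residual pairing} on $H^1(\Q_\ell,T[p])$. The real place plays no role because $p$ is odd.

Let $L=\Q(T,\mu_{p^m})$ and $\Gamma=\Gal(L/\Q)$. Let $S$ be a finite set of primes containing those ramified in $L$. Fix submodules $\cL_\ell\subset H^1(\Q_\ell,T)$, equal to the unramified subgroup for $\ell\notin S$. Write $\Sel(1)$ for the module of classes in $H^1(\Q,T)$ that lie in $\cL_\ell$ for all $\ell$. We assume the following.
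\begin{enumerate}
\item[(H1)] The image of $G_\Q$ spans $\End_R(T)$ as an abelian group.
\item[(H2)] $H^0(\Gamma,T[p])=H^1(\Gamma,T[p])=0$.
\item[(H3)] Each $\cL_\ell$ is its own annihilator, and its preimage in $H^1(\Q_\ell,T[p])$ is isotropic for the residual pairing.
\item[(H4)] $\Sel(1)[p]$ is free over $R/p$. We denote its rank by $r$.
\end{enumerate}
These are versions of the usual hypotheses of \cite{MR}. Condition (H3) is automatic for $\ell\notin S$. Condition (H4) is automatic except in the unrestricted case, where it says that the core rank is zero.

Let $\cC\subset\Gamma$ be a union of conjugacy classes such that $T/(\tau-1)T$ is free over $R$ for all $\tau\in\cC$. Denote its rank by $h(\tau)$, and assume that $h$ is not identically zero on $\cC$. The choice $\cC=\{1\}$ is always allowed. Let $\cP$ be the set of primes $\ell\notin S$ with $\Fr_\ell\in\cC$. Let $\cN$ be the set of squarefree products of such primes, and $\cN(X)=\cN\cap[1,X]$. For $n\in\cN$ put $h(n)=\sum_{\ell\mid n}h(\Fr_\ell)$.

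For $\ell\in\cP$ the module $\cL_\ell\cong T/(\Fr_\ell-1)T$ is free and equal to its annihilator. Since $p$ is odd, it has an isotropic complement in $H^1(\Q_\ell,T)$. Fix \emph{any} such complement $D_\ell$. No regularity in $\ell$ is required. When $\ell\equiv1\pmod{p^m}$, one choice is the transverse condition of \cite{MR}, consisting of the classes split by $\Q_\ell(\mu_\ell)$.

\begin{defi}
For $n\in\cN$, let $\Sel(n)$ be the module of classes in $H^1(\Q,T)$ that lie in $D_\ell$ for $\ell\mid n$ and in $\cL_\ell$ for $\ell\nmid n$.
\end{defi}

\begin{thm}\label{thm:main}
Assume \textup{(H1)--(H4)}. Let $n$ be uniform in $\cN(X)$ and independent of $H$. Let $\ell_1<\dots<\ell_k$ be its prime factors, and put $n_i=\ell_1\cdots\ell_i$ and $N_i=r+h(n_i)$. Then
\[
\lim_{K\to\infty}\limsup_{X\to\infty}\ d_{\mathrm{TV}}\Big(\big(N_i,\Sel(n_i)\big)_{i:\,N_i\ge K},\ \big(N_i,\ker H_{N_i}\big)_{i:\,N_i\ge K}\Big)=0,
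\]
where $d_{\mathrm{TV}}$ is the total variation distance between laws, and modules are taken up to isomorphism.
\end{thm}

An initial segment must be discarded, because the smallest prime factors of $n$ take fixed values with positive probability. The theorem controls the rest of the sequence, whose length tends to infinity with $X$. Its last term gives explicit limit laws. For a partition $\la$, let $m_j(\la)$ be the number of parts equal to $j$ and let $R_\la=\bigoplus_i\fo/p^{\min(\la_i,m)}$. Write $(a;t)_j=\prod_{0\le i<j}(1-at^i)$.

\begin{cor}\label{cor:laws}
Let $t=1/q$. As $X\to\infty$, the module $\Sel(n)$ has the following limit law.
\begin{enumerate}
\item \textup{(Alternating case)} It is the law of $R^{\nu}\oplus R_\la^2$, where
\[
\bP(\la\mid\nu)=(t^{2\nu+1};t^2)_\infty\,\frac{t^{\sum_i(4i-3+2\nu)\la_i}}{\prod_{j\ge1}(t^2;t^2)_{m_j(\la)}}.
\]
Here $\nu\in\{0,1\}$ is uniform if $h$ takes an odd value on $\cC$, and $\nu\equiv r\pmod 2$ otherwise.
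\item \textup{(Hermitian case)} It is the law of $R_\la$, where
\[
\bP(\la)=\frac{1}{(-t;t^2)_\infty}\,\frac{t^{\sum_i(2i-1)\la_i}}{\prod_{j\ge1}(-t;-t)_{m_j(\la)}}.
\]
\item \textup{(Symmetric case, $\fo=\Z_p$)} It is the reduction modulo $p^m$ of the limit law for cokernels of Haar symmetric matrices found in \cite{CKLPW}.
\item \textup{(Unrestricted case)} It is the law of $R_\la$, where
\[
\bP(\la)=(t;t)_\infty\,\frac{t^{\sum_i(2i-1)\la_i}}{\prod_{j\ge1}(t;t)_{m_j(\la)}}.
\]
\end{enumerate}
\end{cor}

The first law, with $\nu$ uniform, is that of \cite{BKLPR}. The second is Lee's \cite{Lee}, and the last is the Cohen-Lenstra law.

\begin{rmk}
The Galois module is fixed throughout. Our results therefore do not prove the Cohen-Lenstra conjecture for quadratic fields, or the conjecture of \cite{BKLPR} for elliptic curves ordered by height.
\end{rmk}

\subsection{The Selmer matrix and its diagonal.}
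We construct matrices $A(n)\in\cX_{r+h(n)}$ with kernel $\Sel(n)$, such that $A(n_{i-1})$ is a corner of $A(n_i)$. The entries linking a new prime to earlier ones are values of Hecke characters. Two difficulties remain.

First, consecutive prime factors of $n$ are often too close in size for the unconditional Chebotarev theorem. Second, the diagonal block pairs a prime with itself. For the transverse condition it resembles the spin of a prime ideal, whose equidistribution is a difficult problem \cite{FIMR}. For our arbitrary $D_\ell$ it need not be equidistributed at all.

We treat the diagonal block as an unknown weight on the primes. The large sieve shows that very few characters correlate with a given weight, and that for most $n$ those which do involve only very small prime factors. The kernels depend on the diagonal block only through a Schur complement. That complement contains a quadratic form of large rank in the new row, and a Gauss sum bound outweighs the few exceptional characters.

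\subsection{Applications.}
In these examples $p\ge5$. We let $E/\Q$ be an elliptic curve for which $G_\Q\to\mathrm{GL}(E[p^m])$ is surjective.
\begin{enumerate}
\item (Elliptic curves over cubic fields) Let $p\equiv2\pmod3$, let $\chi$ be a cubic Dirichlet character cutting out a field $F$, and let $T=E[p^m]\otimes\Z_p[\zeta_3](\chi)$ with the Kummer conditions. Then $\Sel(1)$ is the trace-zero part of the $p^m$-Selmer group of $E/F$. The Weil pairing times $\sqrt{-3}$ puts us in the Hermitian case. The image of $G_F$ contains the perfect group $\mathrm{SL}_2(\Z/p^m)$, which with $\zeta_3$ gives (H1), and its central element $-1$ gives (H2). Tate duality gives (H3). Taking for $\cC$ the class of a regular unipotent element, we have $h=1$, and the groups $\Sel(n_i)$ follow the non-archimedean GUE corners process step by step. In particular, $\Sel(n)=0$ for a proportion $\prod_{i\ge1}(1+p^{1-2i})^{-1}$ of $n\in\cN$.

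\item (Elliptic curves over $\Q$) The module $T=E[p^m]$ gives the alternating process in the same way. For $m=1$ we may take $\cC=\Gamma$. We then obtain the Poonen-Rains law \cite{PR} as $n$ runs over \emph{all} squarefree integers prime to $S$, for every choice of the $D_\ell$.

\item (Class groups) Let $F$ be an imaginary quadratic field with character $\chi$, in which $p$ is inert. Take $T_1=(\Z/p^m)(\chi)$ with the unramified conditions, and the dual conditions on its Cartier dual. Complex conjugation separates the two summands of $T$, which gives (H1). Both summands are nontrivial characters of the abelian group $\Gamma$ modulo $p$, which gives (H2). The local conditions for $T_1$ and $T_1[p]$ are zero at $S$, so (H3) holds, and the Greenberg-Wiles formula gives (H4). With $\cC=\{1\}$, the $T_1$-component of $\Sel(n)$ is dual to a quotient of the ray class group of $F$ modulo $n$. These quotients follow the Cohen-Lenstra law modulo $p^m$.
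\end{enumerate}

\subsection{Plan of paper.}
Section \ref{sec:prelim} contains two lemmas on random matrices and the analytic estimates that we quote. Section \ref{sec:matrix} constructs $A(n)$, and Section \ref{sec:sums} bounds the character sums attached to its entries. Theorem \ref{thm:main} and Corollary \ref{cor:laws} are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-archimedean matrix background}
Matrices $A$ and $UAU^*$ with $U\in\mathrm{GL}_N(R)$ are called \emph{congruent}. They have isomorphic kernels. For $A\in\cX_N$, the kernel of $A\bmod p$ is free over $R/p$, say of rank $N-\rho$. We call $\rho$ the \emph{residual rank} of $A$. Lift a basis adapted to this kernel and clear the off-diagonal blocks. This shows that $A$ is congruent to $A_1\oplus A_2$, with $A_1\in\cX_\rho$ invertible and $A_2\equiv0\pmod p$. Moreover,
\begin{equation}\label{eq:schur}
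\begin{pmatrix}A_1&0&\eps B_1^*\\0&A_2&\eps B_2^*\\B_1&B_2&a\end{pmatrix}
\quad\text{is congruent to}\quad
A_1\oplus\begin{pmatrix}A_2&\eps B_2^*\\B_2&a-\eps B_1A_1^{-1}B_1^*\end{pmatrix}.
\end{equation}
Adjoining uniformly random rows, with the columns forced by symmetry, defines a Markov chain on congruence classes. We call this \emph{Haar extension}. Chains of this type are studied by Lvov \cite{Lvov}.

\begin{lemma}\label{lem:forget}
Let $H'$ be the infinite Haar extension of a fixed $A\in\cX_{N}$. Then $H'$ and $H$ can be coupled so that, almost surely, $\ker H'_j\cong\ker H_j$ for all large $j$.
\end{lemma}

\begin{proof}
A uniform element of $\cX_j$ is invertible with probability at least $\prod_{i\ge1}(1-3^{-i})>1/2$, provided $j$ is even in the alternating case. This is \cite[Theorem 2.4]{SVP} in the first two cases and is classical in the others.

Suppose that a matrix has residual corank $b$, and adjoin $j\ge b$ random rows, with $j\equiv b\pmod2$ in the alternating case. By \eqref{eq:schur}, the result is invertible exactly when $B_2$ has rank $b$ modulo $p$ and the new diagonal block is nondegenerate on the kernel of $B_2^*$ modulo $p$. The first event has probability at least $1/4$. Given it, the second has probability at least $1/2$.

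Run $H$ and $H'$ independently from size $N$, and let $j$ be the larger of their residual coranks. In the alternating case these coranks have equal parity. After $j$ steps both corners are invertible with probability at least $1/64$. Repeating, we almost surely reach a size at which both are invertible. From then on the Schur complements of these two corners are Haar matrices, and we take them to be equal.
\end{proof}

Put $\psi(x)=\exp(2\pi i\,\mathrm{Tr}_{\fo/\Z_p}(x)/p^m)$. This character of $R$ is $*$-invariant and is nontrivial on every nonzero ideal. The characters of $\Mat_{h\times N}(R)$ are $B\mapsto\psi(\tr B\xi)$ for $\xi\in\Mat_{N\times h}(R)$. Since $p$ is odd, the characters of $\cX_h$ are $a\mapsto\psi(\tr sa)$ for $s\in\cX_h$.

The next lemma lets a new row compensate for an uncontrolled diagonal block. Quadratic forms in a new row play a similar part in proofs of universality by row exposure; see Shen \cite{Shen}.

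\begin{lemma}\label{lem:smooth}
Let $A\in\cX_N$ have residual rank $\rho$. Let $(B,a)$ be a random element of $\Mat_{h\times N}(R)\times\cX_h$, and put $\phi(\xi,s)=\mathbf{E}\,\psi(\tr B\xi+\tr sa)$. Then the law of the congruence class of $\left(\begin{smallmatrix}A&\eps B^*\\B&a\end{smallmatrix}\right)$ differs from that given by Haar extension by at most
\[
\sum_{\xi\ne0}|\phi(\xi,0)|+3^{-\rho/2}\sum_{s\ne0}\sum_\xi|\phi(\xi,s)|
\]
in total variation.
\end{lemma}

\begin{proof}
A change of basis permutes the $\xi$, so we may assume $A=A_1\oplus A_2$. By \eqref{eq:schur} it suffices to compare $(B_2,\,a-\eps B_1A_1^{-1}B_1^*)$ with a uniform pair. The distance is at most the sum of the absolute values of its nontrivial Fourier coefficients. Those with $s=0$ occur in the first sum.

For $s\neq0$, expand $g(B_1)=\psi(-\eps\tr sB_1A_1^{-1}B_1^*)$ in characters. We have
\[
g(B_1+B')=g(B_1)\,g(B')\,\psi(-2\eps\tr sB'A_1^{-1}B_1^*),
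\]
and the last factor averages to zero over $B_1$ unless $sB'=0$. Hence each Fourier coefficient of $g$ has squared modulus at most the proportion of $B'\in\Mat_{h\times\rho}(R)$ with $sB'=0$. That proportion is at most $3^{-\rho}$. Inserting the expansion gives the second sum.
\end{proof}

\subsection{Analytic background}
Let $\delta=|\cC|/|\Gamma|$. We use the Mertens estimate for primes in a Frobenius class and the following standard results.
\begin{enumerate}
\item[(A1)] Let $f$ be multiplicative and supported on $\cN$, with $f(\ell)\in[-1,1]$ depending only on the class of $\Fr_\ell$. Let $\alpha$ be the mean of $f$ over all primes. Then $\sum_{n\le X}f(n)=(C_f+o(1))X(\log X)^{\alpha-1}$. For the indicator function of $\cN$ we have $C_f>0$, so $|\cN(X)|\asymp X(\log X)^{\delta-1}$. This is the Selberg-Delange method; see \cite[\S2]{Serre} and \cite[Chapter II.5]{Ten}.
\item[(A2)] If $f\ge0$ is multiplicative, supported on squarefree integers, and at most $C$ on primes, then for $Y\ge1$
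\[
\sum_{n\le Y}f(n)\ll_C\frac{Y}{\log2Y}\prod_{\ell\le Y}\Big(1+\frac{f(\ell)}{\ell}\Big);
\]
see \cite[Chapter III.3]{Ten}.
\item[(A3)] For a fixed number field $M$ and a nonprincipal ray class character $\theta$ modulo $\mathfrak f$, we have $\sum_{\Nm\fa\le Y}\theta(\fa)\ll(\Nm\mathfrak f)^{O(1)}Y^{1-1/[M:\Q]}$; see \cite{Landau}.
\item[(A4)] Fix $M$ and $C$. If $\theta$ is a Hecke character of $M$ of finite order, with $\theta^2\ne1$ and conductor of norm at most $\exp(C\sqrt{\log Y})$, then $\sum_{\Nm\fl\le Y}\theta(\fl)\ll Y\exp(-c\sqrt{\log Y})$. The sum is over prime ideals, and $c=c(M,C)>0$. There is no exceptional zero because $\theta$ is not real; see \cite[Theorems 5.13 and 5.35]{IK}.
\end{enumerate}
Write $n_{\le y}$ for the product of the prime factors of $n$ not exceeding $y$. By (A1) and (A2), the mean of $2^{-h(n_{\le y})}$ over $\cN(X)$ is $O((\log y)^{-c})$ for $X\ge y$, with $c>0$. Thus for every fixed $K$,
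\begin{equation}\label{eq:many}
\lim_{y\to\infty}\limsup_{X\to\infty}\bP\big(h(n_{\le y})<K\big)=0.
\end{equation}

\section{The Selmer Matrix}\label{sec:matrix}

The arguments of this section are adapted from the theory of core vertices in \cite{MR}. Presentations of Selmer groups by skew-Hermitian matrices also appear in \cite{MRorg}.

\subsection{Construction of the matrix}
A class $c\in H^1(\Q,T)$ restricts to a $G_\Q$-equivariant homomorphism $G_L\to T$.

\begin{lemma}\label{lem:image}
For $c^1,\dots,c^h\in H^1(\Q,T)$, the image of $(c^1,\dots,c^h):G_L\to T^h$ is $T\otimes_RW$ for a submodule $W\subset R^h$. Moreover, $\sum_a\xi_ac^a=0$ if and only if $\sum_a\xi_aw_a=0$ for all $w\in W$.
\end{lemma}

\begin{proof}
The image is a $G_\Q$-stable subgroup. By (H1) it is stable under the matrix ring $\End_R(T)$, so it has the stated form. Filtering $T$ by the submodules $p^iT$, we get $H^1(\Gamma,T)=0$ from (H2). Restriction to $G_L$ is therefore injective, which gives the second assertion.
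\end{proof}

\begin{lemma}\label{lem:aux}
There is a set $\Sigma$ of $r$ primes outside $S$, which may be taken arbitrarily large, and a self-dual family of local conditions $\cL^0_\ell$ with zero Selmer group, such that:
\begin{enumerate}
\item $\cL^0_\ell=\cL_\ell$ for $\ell\notin\Sigma$;
\item for $\ell\in\Sigma$, the module $(\cL^0_\ell+\cL_\ell)/(\cL^0_\ell\cap\cL_\ell)$ is free on elements $x\in\cL^0_\ell$ and $x'\in\cL_\ell$ with $\langle x,x'\rangle=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We modify one prime at a time. Let $V$ be the $p$-torsion of the current Selmer group, and suppose it is free of positive rank over $R/p$. Take a basis element $c\in V$. By Lemma \ref{lem:image}, $c(G_L)=T[p]$. The Chebotarev theorem gives arbitrarily large primes $\ell$, split completely in $L$, such that $\loc_\ell c=p^{m-1}b_1$ for some basis $b_1,\dots,b_d$ of $\cL_\ell$. Let $b'_1,\dots,b'_d$ be the dual basis of an isotropic complement, and set
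\[
\cL^0_\ell=Rb_1'\oplus Rb_2\oplus\dots\oplus Rb_d,\qquad x=b_1',\qquad x'=-\eps b_1.
\]
Since $G_{\Q_\ell}$ acts trivially on $T$, we may identify $H^1(\Q_\ell,T[p])$ with the $p$-torsion of the free module $H^1(\Q_\ell,T)$. So $\cL^0_\ell$ satisfies (H3).

By (H2), $H^1(\Q,T)[p]=H^1(\Q,T[p])$. Let $c'$ be a $p$-torsion class in the new Selmer group. By reciprocity, the residual pairings of $c$ and $c'$ sum to zero over all primes. They vanish away from $\ell$ by (H3), and hence also at $\ell$. Thus the $b_1'$-coordinate of $c'$ is zero. It follows that the new $p$-torsion is the kernel of the $b_1$-coordinate $V\to R[p]$. This map is onto, so its kernel is free of rank one less. After $r$ steps the Selmer group has no $p$-torsion and is zero.
\end{proof}

Fix such a set $\Sigma$. From now on we add it to $S$, so that it is disjoint from $\cP$.

Choose a representative $\tau$ of each conjugacy class in $\cC$, together with an isomorphism $T/(\tau-1)T\cong R^{h(\tau)}$. Let $M_\tau\subset L$ be the fixed field of $\tau$. Restricting a class $c\in H^1(\Q,T)$ to $M_\tau$ and projecting to $T/(\tau-1)T$ gives a homomorphism
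\[
\chi_c:G_{M_\tau}\longrightarrow R^{h(\tau)}.
\]

\begin{defi}
A \emph{framed prime of type $\tau$} is a degree one prime $\fl$ of $M_\tau$, above a prime $\ell\notin S$, whose Frobenius in $\Gal(L/M_\tau)$ is $\tau$. We call $\fl$ a \emph{framing} of $\ell$.
\end{defi}

The primes with a framing of type $\tau$ are exactly the $\ell\in\cP$ with $\Fr_\ell$ conjugate to $\tau$. They all have the same number of framings, namely the index of $\langle\tau\rangle$ in its centralizer. A framing determines a basis of $\cL_\ell$ in which every global class $c$ unramified at $\ell$ has coordinates $\chi_c(\Fr_\fl)$.

We now attach indices to primes. Each $\ell\in\Sigma$ carries one index $j$, with elements $x_j,x_j'$ as in Lemma \ref{lem:aux}. Each framed $\ell\in\cP$ carries $h(\ell)$ indices $j$, for which the $x_j$ form the basis of $\cL_\ell=\cL^0_\ell$ just described and the $x'_j$ form the dual basis of $D_\ell$. Write $\ell(j)$ for the prime carrying $j$.

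The family $\cL^0$ is self-dual and has zero Selmer group. By Poitou-Tate duality \cite[Theorem 2.3.4]{MR}, the map
\begin{equation}\label{eq:PT}
H^1(\Q,T)\longrightarrow\bigoplus_\ell H^1(\Q_\ell,T)/\cL^0_\ell
\end{equation}
is an isomorphism. Let $c_j$ be the preimage of $x_j'$, and put
\[
A_{ij}=\langle\loc_{\ell(i)}c_j,\,x_i'\rangle.
\]
For $n\in\cN$ with framed prime factors, let $A(n)$ be the matrix of these entries on the indices carried by $\Sigma$ and by the primes dividing $n$. We list $\Sigma$ first and then the factors of $n$ in increasing order. Let $V(n)$ be the span of the corresponding $c_j$. By \eqref{eq:PT}, it is free on these classes and does not depend on the framings.

\begin{prop}\label{prop:matrix}
\begin{enumerate}
\item We have $A(n)\in\cX_{r+h(n)}$ and $\Sel(n)\cong\ker A(n)$.
\item A class $\sum_j\xi_jc_j\in V(n)$ is ramified at $\ell\notin S$ if and only if $\xi_j\ne0$ for some $j$ with $\ell(j)=\ell$.
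\item Let $\fl$ be a framing of a prime $\ell$ larger than all prime factors of $u\in\cN$. Then
\[
A(u\ell)=\begin{pmatrix}A(u)&\eps B^*\\B&a(\fl)\end{pmatrix},
\]
where $a(\fl)$ depends only on $\fl$, and the $j$th column of $B$ is $\chi_{c_j}(\Fr_\fl)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell$ lie in $\Sigma$ or divide $n$. The localization of $\sum_j\xi_jc_j$ at $\ell$ is
\[
\sum_{i:\,\ell(i)=\ell}\big(\xi_ix_i'+(A(n)\xi)_i\,x_i\big),
\]
taken modulo $\cL^0_\ell\cap\cL_\ell$ if $\ell\in\Sigma$. So the class lies in $\Sel(n)$ exactly when $A(n)\xi=0$. Every element of $\Sel(n)$ lies in $V(n)$ by \eqref{eq:PT}. Reciprocity for $c_j$ and $c_k$, with \eqref{eq:sign}, gives $A_{kj}-\eps A_{jk}^*=0$. This proves (1), and (2) follows from the same local formula.

For (3), the classes $c_j$ with $\ell(j)=\ell$ are defined without reference to $u$. The other $c_j$ are unramified at $\ell$, so their coordinates there are $\chi_{c_j}(\Fr_\fl)$.
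\end{proof}

\subsection{Hecke character interpretation}
Fix $\tau$ and write $h=h(\tau)$. For $\bc=(c^1,\dots,c^h)\in H^1(\Q,T)^h$, define a character of $G_{M_\tau}$ by
\[
\theta_\bc=\psi\Big(\sum_{a=1}^h(\chi_{c^a})_a\Big).
\]
We also regard it as a primitive Hecke character. In Proposition \ref{prop:matrix}(3), putting $c^a=\sum_j\xi_{ja}c_j$ gives a bijection $\xi\mapsto\bc$ onto $V(u)^h$, under which
\begin{equation}\label{eq:char}
\psi(\tr B\xi)=\theta_\bc(\fl).
\end{equation}
Let $\supp\bc$ be the product of the primes outside $S$ at which some $c^a$ is ramified.

\begin{lemma}\label{lem:hecke}
If $\bc\ne0$, then $\theta_\bc|_{G_L}$ is nontrivial and has odd order. In particular, the $\theta_\bc$ are distinct. For $Q\ge2$ there are at most $Q^{O(1)}$ tuples with $\supp\bc\le Q$, and their characters have conductors of norm at most $Q^{O(1)}$.
\end{lemma}

\begin{proof}
In Lemma \ref{lem:image} we have $W\ne0$. The image of $G_L$ under $\sum_a(\chi_{c^a})_a$ is the ideal generated by the coordinates of the elements of $W$, and $\psi$ is nontrivial on it. Distinctness follows because $\bc\mapsto\theta_\bc$ is a homomorphism.

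The group of classes unramified outside $S$ is finite. Allowing ramification at one more prime multiplies its order by at most $|T|$, which gives the count. Finally, $\theta_\bc$ has order dividing $p^m$. Its conductor is therefore bounded above $S$ and has exponent at most one at the other primes.
\end{proof}

\section{Character Sums over the Prime Factors of a Random Integer}\label{sec:sums}

Put $C=|R|^{d^2}$ and $b=C+3$. For large $Z$ write $\Lambda=\log\log Z$. Implied constants may depend on all the data fixed so far.

\subsection{Exceptional characters}
Fix $\tau$, and let $w$ be a function on the framed primes of type $\tau$ with $|w|\le1$. Call $\bc$ \emph{$(Z,w)$-exceptional} if, for some interval $I\subset(Z,2Z]$,
\[
\Big|\sum_{\fl:\,\Nm\fl\in I}w(\fl)\theta_\bc(\fl)\Big|>\frac{Z}{(\log Z)^b}.
\]

\begin{lemma}\label{lem:exc}
The following hold for all large $Z$, uniformly in $w$.
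\begin{enumerate}
\item If $\bc\ne0$ and $\supp\bc\le\exp(\sqrt{\log Z})$, then $\bc$ is not $(Z,1)$-exceptional.
\item At most $\exp(\Lambda^5)$ tuples with $\supp\bc\le Z^{\Lambda^3}$ are $(Z,w)$-exceptional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Detect the condition $\Fr_\fl=\tau$ with the characters $\vartheta$ of the cyclic group $\Gal(L/M_\tau)$. By Lemma \ref{lem:hecke}, $(\theta_\bc\vartheta)^2$ is nontrivial on $G_L$. So (A4) applies to each $\theta_\bc\vartheta$. Primes of degree greater than one contribute $O(\sqrt Z)$.

(2) We use the classical device, going back to Linnik, of applying the large sieve to a high power of the sum. Put $Q=Z^{\Lambda^3}$, $\nu=\lceil C_1\Lambda^3\rceil$ and $Y=(2Z)^\nu$, where $C_1$ is a large constant. Consider the vectors $(\theta_\bc(\fa))_{\Nm\fa\le Y}$ with $\supp\bc\le Q$. By (A3) and Lemma \ref{lem:hecke}, every row of their Gram matrix has absolute sum
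\[
\ll Y+Q^{O(1)}Y^{1-1/[M_\tau:\Q]}\ll Y.
\]
Hence, for all complex numbers $z_\fa$,
\begin{equation}\label{eq:LS}
\sum_{\supp\bc\le Q}\Big|\sum_{\Nm\fa\le Y}z_\fa\theta_\bc(\fa)\Big|^2\ll Y\sum_\fa|z_\fa|^2.
\end{equation}

Divide $(Z,2Z]$ into $J=\lceil(\log Z)^{b+1}\rceil$ equal intervals. Each contains the norms of $O(Z/J)$ framed primes. An exceptional $\bc$ therefore has a sum of modulus at least $Z/(\log Z)^{2b+2}$ on one of these intervals. The $\nu$th power of the sum on a given interval has the form $\sum z_\fa\theta_\bc(\fa)$, where $z_\fa$ is independent of $\bc$ and $\sum|z_\fa|^2\le\nu!\,(O(Z))^\nu$. By \eqref{eq:LS}, the number of exceptional tuples is at most
\[
J\cdot\nu!\cdot O(1)^\nu(\log Z)^{(4b+4)\nu}=\exp(O(\Lambda^4)).\qedhere
\]
\end{proof}

\subsection{Summing over the other prime factors}
Let $y$ be large and $X\ge y$. Consider quadruples $(u,v,Z,\tau)$ with $u,v\in\cN$ and $Z\in\{y,2y,4y,\dots\}$. For such a quadruple, let $\cI$ be the set of framed primes of type $\tau$ whose norm $\ell$ satisfies the following conditions:
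\begin{itemize}
\item $Z<\ell\le2Z$ and $u\ell v\le X$;
\item $\ell$ exceeds every prime factor of $u$ and is less than every prime factor of $v$.
\end{itemize}
These conditions define a subinterval of $(Z,2Z]$. We call the quadruple a \emph{cell} if $\cI$ is nonempty. With $h=h(\tau)$, $s\in\cX_h$ and $\bc\in V(u)^h$, put
\[
\sigma_s(\bc)=\sum_{\fl\in\cI}\psi(\tr s\,a(\fl))\,\theta_\bc(\fl).
\]
Let $\beta=3^{-1/8}$, and define the \emph{error} of the cell by
\begin{equation}\label{eq:Delta}
\Delta=\min\Big\{|\cI|,\ \sum_{\bc\ne0}|\sigma_0(\bc)|+\beta^{h(u)}\sum_{s\ne0}\sum_\bc|\sigma_s(\bc)|\Big\}.
\end{equation}

\begin{prop}\label{prop:cells}
There is $\kappa>0$ such that $\sum_{\mathrm{cells}}\Delta\ll|\cN(X)|(\log y)^{-\kappa}$.
\end{prop}

\begin{proof}
Fix $Z\le X$, and put $Y=X/Z$ and $z=\exp(\Lambda^7)$. Let $\omega(u)$ count the prime factors of $u$.

\emph{Typical cells.} There are finitely many weights $w=\psi(\tr s\,a(\cdot))$ as $\tau$ and $s$ vary. Let $\mathcal B$ be the set of primes greater than $z$ that divide $\supp\bc$ for some $\bc$ which is exceptional for one of these weights and has $\supp\bc\le Z^{\Lambda^3}$. The weights do not involve $u$, so neither does $\mathcal B$. Lemma \ref{lem:exc}(2) gives $|\mathcal B|\le\exp(\Lambda^6)$, whence
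\begin{equation}\label{eq:B}
\sum_{\ell\in\mathcal B}1/\ell\le\exp(\Lambda^6-\Lambda^7).
\end{equation}

Call a cell \emph{typical} if $\omega(u)\le\Lambda^2$ and no prime in $\mathcal B$ divides $u$. In a typical cell, every $\bc\in V(u)^h$ has $\supp\bc\le u\le Z^{\Lambda^3}$. If $\bc$ is exceptional for one of the weights, then $\supp\bc$ must divide $u_{\le z}$. This has two consequences. Since $u_{\le z}\le\exp(\Lambda^9)$, Lemma \ref{lem:exc}(1) shows that no nonzero $\bc$ is exceptional for $s=0$. Also, by Proposition \ref{prop:matrix}(2), only $O(C^{\omega(u_{\le z})})$ tuples are exceptional for any other $s$. We have $|V(u)^h|\ll C^{\omega(u)}$ and $|\cI|\ll Z/\log Z$. Therefore a typical cell satisfies
\begin{equation}\label{eq:typ}
\Delta\ll C^{\omega(u)}\frac{Z}{(\log Z)^b}+\beta^{h(u)}C^{\omega(u_{\le z})}\frac{Z}{\log Z}.
\end{equation}

\emph{Counting cells.} Let $f\ge0$ be multiplicative and bounded on primes. Let $\mathcal M(f)$ be the sum of $f(u)$ over pairs $(u,v)$ with $uv\in\cN(Y)$, where the prime factors of $u$ are at most $2Z$ and those of $v$ exceed $Z$. Every cell at scale $Z$ gives such a pair. Apply (A2) to the product $uv$, noting that $\sum_{Z<\ell\le2Z}1/\ell\ll1$. This gives
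\begin{equation}\label{eq:M}
\mathcal M(f)\ll\frac{Y}{\log2Y}\prod_{\substack{\ell\in\cP\\\ell\le\min(Y,Z)}}\Big(1+\frac{f(\ell)}\ell\Big)\prod_{\substack{\ell\in\cP\\Z<\ell\le Y}}\Big(1+\frac1\ell\Big).
\end{equation}
Since $\log X\ll\log Z\cdot\log2Y$, for any constant $C'\ge1$ we obtain
\begin{equation}\label{eq:crude}
Z\,\mathcal M\big((C')^{\omega}\big)\ll|\cN(X)|(\log Z)^{C'+1}.
\end{equation}
So the first term of \eqref{eq:typ} contributes $O(|\cN(X)|(\log Z)^{-2})$.

For atypical cells we use $\Delta\ll Z$. By \eqref{eq:crude} with $C'=2$, those with $\omega(u)>\Lambda^2$ contribute $O(|\cN(X)|(\log Z)^32^{-\Lambda^2})$. Those in which a given prime $\ell\le2Z$ divides $u$ contribute $O(|\cN(X)|(\log Z)^2/\ell)$, by the same argument with $Y/\ell$ in place of $Y$. By \eqref{eq:B}, all atypical cells together contribute $O(|\cN(X)|(\log Z)^{-2})$. Summing the contributions found so far over $Z=2^jy$ gives $O(|\cN(X)|/\log y)$.

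\emph{The exceptional term.} It remains to sum the second term of \eqref{eq:typ}. Take $f(u)=\beta^{h(u)}C^{\omega(u_{\le z})}$ in \eqref{eq:M}, and let $\delta'=|\Gamma|^{-1}\sum_{\tau\in\cC}\beta^{h(\tau)}$. Since $h$ is not identically zero on $\cC$, we have $0<\delta'<\delta$. The Mertens estimate yields
\[
\frac{Z}{\log Z}\mathcal M(f)\ll
\begin{cases}
|\cN(X)|\,\Lambda^{7C}(\log Z)^{\delta'-\delta-1},&Z\le\sqrt X,\\[2pt]
X(\log X)^{-1}\Lambda^{7C}(\log2Y)^{\delta'-1},&Z>\sqrt X.
\end{cases}
\]
Fix $0<\kappa<\delta-\delta'$. The sum over the first range of $Z$ is $O(|\cN(X)|(\log y)^{-\kappa})$. The sum over the second is
\[
\ll X(\log X)^{\delta'-1}(\log\log X)^{7C}\ll|\cN(X)|(\log X)^{-\kappa},
\]
which suffices because $X\ge y$.
\end{proof}

\section{The Corners Process and the Limit Laws}\label{sec:proof}

Let $n$ be uniform in $\cN(X)$, and give its prime factors independent uniform framings $\fl_1,\dots,\fl_k$. Let $\mathcal F_y$ be the information consisting of the sequence of types of $\fl_1,\dots,\fl_k$ and the framed prime factors of $n_{\le y}$. It determines all the $N_i$. We deduce the theorem from two lemmas, whose proofs follow it.

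\begin{lemma}\label{lem:rank}
For every $\eta>0$ there is $N_*$ such that the following holds for all large $X$. With probability at least $1-\eta$, every $A(n_i)$ with $N_i\ge N_*$ has residual rank at least $\lfloor N_i/4\rfloor$.
\end{lemma}

\begin{lemma}\label{lem:couple}
For every $\eta>0$ there is $y$ such that the following holds for all large $X$. One can couple $n$ with an infinite matrix $H'$, which given $\mathcal F_y$ is a Haar extension of $A(n_{\le y})$. With probability at least $1-\eta$, the matrix $A(n_i)$ is congruent to $H'_{N_i}$ for every $i$ with $\ell_i>y$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eta>0$. In Lemma \ref{lem:aux}, choose $\Sigma$ with $\sum_{\ell\in\Sigma}1/\ell<\eta$. By (A1), removing $\Sigma$ from $\cP$ changes the law of $n$ by at most $\eta+o(1)$ in total variation. We may therefore work with the smaller set of primes, as we have done since Section \ref{sec:matrix}.

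Take $y$ and $H'$ from Lemma \ref{lem:couple}. The matrix $A(n_{\le y})$ has size at most $r+dy$, so it takes finitely many values. Apply Lemma \ref{lem:forget} conditionally on $\mathcal F_y$. We obtain a constant $K>r+dy$, independent of $X$, and a Haar matrix $H$ independent of $\mathcal F_y$. With probability at least $1-\eta$, we have $\ker H'_j\cong\ker H_j$ for all $j\ge K$.

By Proposition \ref{prop:matrix}(1), with probability at least $1-2\eta$ we have $\Sel(n_i)\cong\ker H_{N_i}$ whenever $N_i\ge K$. The sequence $(N_i)$ is independent of $H$. So the limit superior in the theorem is at most $4\eta$, for this $K$ and for all larger ones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:laws}]
By \eqref{eq:many}, $N_k=r+h(n)$ tends to infinity in probability. By Theorem \ref{thm:main}, it suffices to find the limit law of $\ker H_{N_k}$. In the alternating and Hermitian cases, let the size tend to infinity in \cite[Corollary 5.5]{SVP}, keeping its parity fixed in the alternating case. This gives the stated formulas. The other two cases follow from \cite{CKLPW} and \cite{FW}.

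If $h$ takes an odd value on $\cC$, then $(-1)^{h(\ell)}\mathbf 1_{\cP}(\ell)$ has mean less than $\delta$ over the primes. In that case (A1) shows that the parity of $N_k$ is asymptotically uniform. Otherwise $N_k\equiv r\pmod2$ for every $n$.
\end{proof}

Both lemmas rest on the same observation. Suppose $\ell_i>y$. Condition on all the framed factors other than $\fl_i$, on the type $\tau$ of $\fl_i$, and on the scale $Z=2^jy$ with $Z<\ell_i\le2Z$. This determines $\mathcal F_y$, the matrix $A(n_{i-1})$, and a cell $(u,v,Z,\tau)$ with $u=n_{i-1}$. Under this conditioning $\fl_i$ is uniform on $\cI$. Let $(B_i,a(\fl_i))$ be the new blocks of $A(n_i)$. By \eqref{eq:char}, their conditional Fourier coefficients are
\begin{equation}\label{eq:phi}
\phi(\xi,s)=\sigma_s(\bc)/|\cI|.
\end{equation}
A given cell determines $i$ and occurs with probability at most $|\cI|/|\cN(X)|$. Write $\Delta_i$ and $\cI_i$ for the data of the $i$th cell. Proposition \ref{prop:cells} then gives
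\begin{equation}\label{eq:total}
\mathbf E\sum_{i:\,\ell_i>y}\frac{\Delta_i}{|\cI_i|}\ll(\log y)^{-\kappa}.
\end{equation}

We will couple two processes by using a maximal coupling of their next steps for as long as they agree. The probability that they ever differ is at most the expected sum of the total variation distances between their conditional laws. By convexity, this bound can only increase if we condition on more information. We may thus use the conditioning above at each step.

\begin{proof}[Proof of Lemma \ref{lem:rank}]
By \eqref{eq:phi} with $s=0$, the conditional law of $B_i$ is within $\Delta_i/|\cI_i|$ of uniform. Choose $y$ so that the left side of \eqref{eq:total} is less than $\eta/2$. Outside an event of probability $\eta/2$, the blocks $B_i$ with $\ell_i>y$ then coincide with blocks which, given $\mathcal F_y$, are independent and uniform.

Let $N\ge4(r+dy+d)$ be at most the size of $A(n)$. Consider the submatrix with rows in $(N/2,N]$ and columns in $[1,N/4]$. Its rows belong to primes greater than $y$. It avoids the diagonal blocks, which have size at most $d$. So all its entries lie in the blocks $B_i$ just coupled. A uniform matrix of this shape has rank $\lfloor N/4\rfloor$ modulo $p$, except with probability at most $2\cdot3^{-N/4}$. Now choose $N_*\ge4(r+dy+d)$ with $\sum_{N\ge N_*}2\cdot3^{-N/4}<\eta/2$.
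\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:couple}]
Take $N_*$ from Lemma \ref{lem:rank} with $\eta/3$ in place of $\eta$. By \eqref{eq:many}, for large $y$ and then large $X$ we have $h(n_{\le y})\ge N_*$ with probability at least $1-\eta/3$. So, outside an event of probability $2\eta/3$, the matrix $A(n_{i-1})$ has residual rank $\rho\ge\lfloor N_{i-1}/4\rfloor$ for every $i$ with $\ell_i>y$.

Couple the sequence of congruence classes of the $A(n_i)$ with Haar extension, one step at a time. Abandon the coupling if this rank bound ever fails. The bound depends only on the current congruence class, and while it holds we have $3^{-\rho/2}\le2\beta^{h(n_{i-1})}$. Lemma \ref{lem:smooth} and \eqref{eq:phi} then bound the distance at step $i$ by $2\Delta_i/|\cI_i|$. By \eqref{eq:total}, the expected sum of these distances is less than $\eta/3$ when $y$ is large. This completes the proof.
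\end{proof}

\end{document}
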